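# A short proof of the finiteness theorem for Noetherian loop spaces, and its exact range of validity

Claude

*Autonomous unpublished manuscript*

**Abstract.** A theorem of Castellana, Crespo and Scherer says that the mod $p$ cohomology of the classifying space of a $p$-Noetherian group $X$ is finitely generated as an algebra over the Steenrod algebra, with indecomposables in $\mathcal U_1$. We deduce both assertions from a change of variables in one Serre spectral sequence. The original proof takes a certain fibration to be principal. This can fail for disconnected $X$, and so can the theorem. We show that the theorem holds exactly when $\pi_0X$ acts trivially on $[B\mathbb Z/p,X]_*$.

## 1. Introduction

Cohomology has coefficients in $\mathbb F_p$. We write $\mathcal A$ for the Steenrod algebra, $Q$ for indecomposables, and $\mathcal U_0\subset\mathcal U_1\subset\cdots$ for the Krull filtration of unstable modules. A *$p$-Noetherian group* is a loop space $X\simeq\Omega BX$ with $BX$ connected and $p$-complete and with $H^*X$ Noetherian.

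### Previous results

If $H^*X$ is finite, then $H^*BX$ is Noetherian, by Dwyer and Wilkerson [DW2]. For $p$-Noetherian $X$, Castellana, Crespo and Scherer [CCS2] construct a fibration
$$K(P,2)\longrightarrow BX\longrightarrow B \tag{1}$$
with $H^*B$ Noetherian. Here and throughout, $P$ is a finite direct sum of cyclic $p$-groups and copies of $\mathbb Z/p^\infty$. Their main results are Theorems 5.1 and 3.3. (All references to [CCS2] are to the arXiv version.)

* **(F)** $H^*BX$ is finitely generated as an algebra over $\mathcal A$.
* **(K)** $QH^*BX\in\mathcal U_1$.

Starting from (1), they split a mapping space and apply Lannes' theorem to obtain (K). For (F), they first treat bases with finite cohomology. They reduce to that case using (K), a maximal $p$-toral subgroup, a transfer, a unitary embedding, a tower of sphere bundles, and a nilpotence theorem for the Eilenberg–Moore spectral sequence. I know of no other proof.

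### What is new

All of those steps are replaced by the following theorem, whose proof in §3 takes about a page.

**Theorem A.** *Let $K(P,2)\to E\to B$ be a principal fibration, with $B$ connected and $H^*B$ Noetherian. Then $QH^*E\to QH^*K(P,2)$ has finite kernel and cokernel.*

This gives (F) and (K) at once whenever (1) is principal, and in particular for every connected $X$.

The proofs of Theorem 1.9 and Proposition 2.8 in [CCS2] assert that (1) is always principal. It is not, and **(F) and (K) are false for some disconnected $X$**. Section 4 gives an elementary counterexample. The theorem therefore cannot be proved as literally stated. We prove it in every case in which it is true.

**Theorem B.** *Let $X$ be a $p$-Noetherian group, and let $\pi_0X$ act by conjugation on $V=[B\mathbb Z/p,X]_*$. The following are equivalent.*

* (a) *The action on $V$ is trivial.*
* (b) *$QH^*BX\to QH^*K(P,2)$ has finite kernel and cokernel.*
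* (c) *$H^*BX$ is finitely generated as an algebra over $\mathcal A$.*
* (d) *$QH^*BX\in\mathcal U_1$.*
* (e) *$QH^*BX\in\mathcal U_n$ for some $n$.*

Sections 2 and 3 contain the whole of the short proof. Sections 4–6 concern only the non-principal fibrations that the original argument overlooks.

Two substantial results are quoted: the structure theorem for Noetherian $H$-spaces and the Dwyer–Wilkerson theorem. Both are also inputs to [CCS2], and here they serve only to set up (1).

Several ideas have antecedents. Lemma 3 is an elementary case of the fundamental theorem of Hopf modules. Using the action of the fibre follows Broto and Henn [BH] and Kuhn [Ku] in group cohomology. Section 5 uses Evens' norm argument [Ev]. Sections 4 and 6 adapt Richman's discovery that modular vector invariants need generators of unbounded degree [Ri].

## 2. Standard facts

For a graded-commutative algebra $S$, let $S[y]=S[y_1,y_2,\dots]$ be the tensor product of $S$ with the free graded-commutative algebra on the $y_j$. For $p=2$, "free" means polynomial.

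### The Krull filtration

Let $\bar T$ be the exact functor left adjoint to $-\otimes\tilde H^*B\mathbb Z/p$. Then $M\in\mathcal U_n$ if and only if $\bar T^{n+1}M=0$ [Sc, Theorem 6.2.4]. Each $\mathcal U_n$ is closed under submodules, quotients and extensions. It contains the finite modules and the free unstable module $F(n)$. Also $\mathcal U_m\otimes\mathcal U_n\subset\mathcal U_{m+n}$.

### The fibre

Let $K=K(P,2)$, regarded as a simplicial abelian group, and let $V=\{v\in P:pv=0\}$. Naturally in $P$,
$$H^3K=\operatorname{Ext}(P,\mathbb F_p)\cong V^*,\qquad \beta H^3K=0.$$
Put $\theta_0=1$ and $\theta_{i+1}=\mathcal P^{p^i}\theta_i$, where $\mathcal P^n$ means $Sq^{2n}$ if $p=2$. By Serre [Se] and Cartan [Ca], $H^*K$ is the free graded-commutative algebra on the following *standard generators*:

* a basis of $H^2K$;
* the classes $\theta_i\ell$ for $i\ge0$ and, if $p$ is odd, $\beta\theta_i\ell$ for $i\ge1$, where $\ell$ runs through a basis of $H^3K$.

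These classes are cohomology suspensions. So they are primitive, and they are transgressive in every principal $K$-fibration. The list also shows that $QH^*K\to QH^*K(V,2)$ is bijective in degrees $\ge3$.

We use the well-known consequence
$$QH^*K\text{ is a finitely generated }\mathcal A\text{-module and lies in }\mathcal U_1. \tag{2}$$
Finite generation is clear from the list. For the second assertion we may take $P=\mathbb Z/p$. Let $a$ generate $H^1B\mathbb Z/p$, so that $\mathcal Aa=F(1)$. Sending the fundamental class $\iota$ to $a\otimes a$ induces a map
$$QH^*K\to QH^*B\mathbb Z/p\otimes F(1).$$
For $i\geq 1$ it sends $\theta_i\beta\iota$ to $-a\otimes(\beta a)^{p^i}$, and the list shows that it is injective. Its target lies in $\mathcal U_1$.

Finally, a fibration with fibre $K$ over a connected base is equivalent to a bundle with structure group $K\rtimes G$, acting affinely on $K$. Here $G\subset\operatorname{Aut}P$ is the monodromy group [Ma, §25]. The fibration is principal if $G=1$.

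### The fibration

Write $\mathbf P_C$ for nullification with respect to a space $C$. These are the two results that we quote.

**(H)** *If $Y$ is a connected $p$-complete $H$-space with Noetherian cohomology, then $H^*\mathbf P_{B\mathbb Z/p}Y$ is finite, and the fibre of $Y\to\mathbf P_{B\mathbb Z/p}Y$ is a $K(P,1)$ with $P$ as above.*

This is due to Broto, Crespo and Saumell [BCS]. In this form it is [CCS1, Theorems 7.2 and 7.3]; the fibre has only one homotopy group by [DW1, Theorem 3.2] and [Bo, Theorem 7.2].

**(DW)** *If $B$ is connected, $\pi_1B$ is a finite $p$-group and $H^*\Omega B$ is finite, then $H^*B$ is Noetherian.*

This is the main theorem of [DW2], applied to $B^\wedge_p$. That space classifies a $p$-compact group and has the same cohomology as $B$ [BK, II.5.1 and VII.5.1].

For completeness we derive (1) from these results, by the construction used in [CCS2].

**Proposition 1.** *For a $p$-Noetherian group $X$ there is a fibration (1) such that $\pi_1B=\pi_0X$ is a finite $p$-group and every connected cover of $B$, including $B$, has Noetherian cohomology. Moreover $V\cong[B\mathbb Z/p,X]_*$, equivariantly for $\pi_0X$.*

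*Proof.* The group $\pi_0X$ is finite because $H^0X$ is Noetherian. It is a $p$-group because $BX$ is $p$-complete [BK, VII.4.3].

Let $B=\mathbf P_{\Sigma B\mathbb Z/p}BX$. By [DF, Theorem 3.A.1], the map $X\to\Omega B$ is the $B\mathbb Z/p$-nullification of $X$, which is formed one component at a time. Hence $\pi_1B=\pi_0X$. By (H) for the identity component, $H^*\Omega B$ is finite and the fibre of $BX\to B$ is a $K(P,2)$. Now (DW) applies to every connected cover of $B$.

Since $B$ is $\Sigma B\mathbb Z/p$-null, the fibre inclusion gives an equivariant isomorphism
$$V=[\Sigma B\mathbb Z/p,K]_*\cong[\Sigma B\mathbb Z/p,BX]_*=[B\mathbb Z/p,X]_*.\qquad\square$$

## 3. The short proof

**Lemma 2.** *Let $E\to B$ be a fibration with connected base and fibre. Put $\mathfrak m=\tilde H^*B$ and $J=\ker(H^*B\to H^*E)$. A class on the fibre that transgresses to an element of $\mathfrak mJ$ extends to $E$. If $H^*B$ is Noetherian, every transgressive class of sufficiently large degree extends to $E$.*

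*Proof.* Let $x$ have degree $n$ and transgress to $r$. Thus $d_{n+1}x=[r]$, and $r\in J$. Elements of $J$ of degree at most $n$ are already zero in $E_{n+1}$, since no later differential reaches them. So $r\in\mathfrak mJ$ implies $d_{n+1}x=0$, and $x$ is a permanent cycle. If $J$ is finitely generated, then $J=\mathfrak mJ$ in large degrees. $\square$

Let $t_j$ be new variables with $|t_j|=|y_j|$. Call a subalgebra $Z\subset S[y]$ *translation invariant* if $f(y)\in Z$ implies $f(y+t)\in Z[t]$.

**Lemma 3.** *If $Z\subset S[y]$ is translation invariant and contains every $y_j$, then $Z=(Z\cap S)[y]$.*

*Proof.* Let $f(y)\in Z$, so that $f(y+t)\in Z[t]$. The substitution $t\mapsto t-y$ preserves $Z[t]$. Hence $f(t)\in Z[t]$, which says that the coefficients of $f$ lie in $Z$. $\square$

**Proof of Theorem A.** Put $R=H^*B$. By Lemma 2, choose $N$ such that all transgressive classes of degree at least $N$ extend to $E$. Let $x_1,\dots,x_n$ be the standard generators of $H^*K$ of degree less than $N$, and let $y_1,y_2,\dots$ be the others. In the Serre spectral sequence,
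$$E_2=R\otimes H^*K=S[y],\qquad S=R[x_1,\dots,x_n].$$
Let $Z\subset E_2$ be the subalgebra of permanent cycles. It contains $R$ and the $y_j$, and it maps onto $E_\infty$.

The action $E\times K\to E$ is a map of fibrations over $B$. The spectral sequence of its source is $E_r\otimes H^*K$, with differential $d_r\otimes1$. So the induced map $E_2\to E_2\otimes H^*K$ sends $Z$ into $Z\otimes H^*K$. In the last factor, set the $x_i$ equal to zero and rename $y_j$ as $t_j$. Since the generators are primitive, the map becomes $f(y)\mapsto f(y+t)$. Lemma 3 now gives
$$Z=Z_0[y],\qquad Z_0=Z\cap S.$$

Each power $x_i^{p^k}$ is either zero or a Steenrod operation on $x_i$. It is therefore transgressive, and it lies in $Z_0$ for large $k$. The algebra $S$ is a finite module over the Noetherian subalgebra generated by $R$ and one such power of each $x_i$. Hence so is its submodule $Z_0$. Thus $Z_0$ is a finitely generated algebra.

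It follows that $E_\infty$ is generated by the $y_j$ and finitely many other elements. So $H^*E$ is generated by extensions $\tilde y_j$ of the $y_j$ and finitely many other classes. The $\tilde y_j$ span a subspace of finite codimension in $QH^*E$. Their images form a basis of a subspace of finite codimension in $QH^*K$. $\square$

**Proof of (F) and (K) when (1) is principal.** By Theorem A, $QH^*BX\to QH^*K$ has finite kernel and cokernel. Both properties in (2) pass to $QH^*BX$. For $\mathcal U_1$ this follows from its closure properties. For finite generation, note that for any fixed $i$ the classes $\theta_i\ell$ generate $QH^*K$ in all large degrees. Finally, lifts of $\mathcal A$-module generators of $QH^*BX$ generate $H^*BX$ as an algebra over $\mathcal A$. $\square$

The same paragraph proves (b)$\Rightarrow$(c) and (b)$\Rightarrow$(d) in Theorem B.

**Remarks.**

1. The proof of Theorem A uses only that $H^*K$ is of finite type and free on primitive transgressive generators. It applies unchanged to $K(G,n)$, for $G$ finitely generated abelian and $n\ge2$.

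2. The spectral sequence in Theorem A collapses at a finite page, a point left open in [CCS2, §5]. Indeed, the kernel of $Z\to E_\infty$ is a translation-invariant ideal. The substitution in Lemma 3 shows that it is generated by its intersection with $Z_0$, so it is finitely generated. Hence the increasing chain of ideals $\ker(Z\to E_r)$ stabilizes.

## 4. A counterexample to the unrestricted statement

Let $p=2$ and
$$BX=\bigl(K(\mathbb Z/2,2)\times K(\mathbb Z/2,2)\bigr)\times_{\mathbb Z/2}E\mathbb Z/2,$$
where $\mathbb Z/2$ exchanges the factors. This space is $2$-complete, since its only homotopy groups are two finite $2$-groups. Its loop space consists of two copies of $\mathbb RP^\infty\times\mathbb RP^\infty$. So $X$ is a $2$-Noetherian group.

The double cover of $BX$ has cohomology $\mathbb F_2[a_i,b_i:i\ge0]$, with $|a_i|=|b_i|=2^i+1$. The involution exchanges $a_i$ and $b_i$. Multigrade this ring by the degree in each pair $(a_i,b_i)$.

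Regard a nonempty finite set $L$ of indices as a multidegree with entries $0$ and $1$. The invariants of multidegree $L$ have a basis of orbit sums, each consisting of two monomials. The product of two orbit sums with disjoint nonempty index sets has four monomials, so it is a sum of two basis elements. Hence every decomposable invariant of multidegree $L$ is a sum of an even number of basis elements. In particular,
$$\prod_{i\in L}a_i+\prod_{i\in L}b_i$$
is indecomposable in the ring of invariants.

This invariant is the restriction of the transfer of $\prod_{i\in L}a_i$. That transfer is therefore indecomposable in $H^*BX$. For $L=\{m,\dots,2m-1\}$, its degree has at least $m$ nonzero binary digits.

A finitely generated unstable module is concentrated in degrees with boundedly many nonzero binary digits, because $F(n)\subset F(1)^{\otimes n}$. So (F) fails. Theorem B will show that both (F) and (K) fail for the analogous wreath product at every prime.

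## 5. Trivial action on $V$ is sufficient

In this section and the next, $K\to E\to B$ is any fibration with fibre $K=K(P,2)$ such that:

* $B$ is connected and $\pi=\pi_1B$ is a finite $p$-group;
* every connected cover of $B$ has Noetherian cohomology.

**Proposition 4.** *If $\pi$ acts trivially on $V$, then $QH^*E\to QH^*K$ has finite kernel and cokernel.*

*Proof.* The subgroup $A=K(V,2)$ is central in the structure group, so it acts freely on $E$ over $B$. This action will replace that of $K$ in §3. Let $I\subset H^*K$ be the image of $H^*E$. We use induction on the index in $P$ of its maximal divisible subgroup.

**Step 1: $QH^*E\to QH^*K$ is onto in large degrees.**

If $P$ is divisible, then $H^1K=H^2K=0$. The classes in $H^3K=V^*$ are invariant, hence transgressive, and Lemma 2 applies to the standard generators.

Otherwise let $E'=E/A$, a bundle over $B$ with fibre $K'=K(P/V,2)$. Since $P/V\cong pP$ equivariantly, the proposition holds for $E'$ by induction. Put $\mathfrak m=\tilde H^*E'$ and $J=\ker(H^*E'\to H^*E)$.

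In the principal fibration $A\to E\to E'$, each $\lambda\in H^2A$ transgresses to a class $\kappa_\lambda\in J$. The map $H^3K'\to H^3K$ is zero, because $V$ maps to zero in $P/V$. The spectral sequence of $A\to K\to K'$ therefore shows that the restrictions of the $\kappa_\lambda$ fill $H^3K'$. As $J$ is closed under $\mathcal A$, we can choose homogeneous $e_1,e_2,\ldots\in J$ that map to a basis of $QH^*K'$ in degrees $\ge3$.

By the inductive hypothesis, $H^*E'/(e_1,e_2,\dots)$ has finitely many indecomposables, so it is Noetherian. Thus $J$ is generated by the $e_j$ and finitely many other elements. Consequently $J/\mathfrak mJ\to QH^*K'$ is injective in large degrees.

Now $\theta_i\beta\lambda$ transgresses to $\pm\theta_i\beta\kappa_\lambda\in J$. This class restricts to zero on $K'$, since $\beta H^3K'=0$. For large $i$ it therefore lies in $\mathfrak mJ$. By Lemma 2, $\theta_i\beta\lambda$ extends to $E$, and so does its Bockstein. Since $QH^*K\cong QH^*A$ in degrees $\ge3$, Step 1 follows.

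**Step 2: every standard generator $x$ is integral over the even part of $I$.**

Over the universal cover of $B$, the fibration becomes a principal one, with total space $\tilde E$. As in §3, some power $x'$ of $x$, which we may take of even degree, extends to a class $\tilde x\in H^*\tilde E$.

The Evens norm of $1+\tilde x$ is an inhomogeneous class on $E$ whose pullback to $\tilde E$ is $\prod_{g\in\pi}(1+g^*\tilde x)$; see [Ev], and [FM] for covering spaces. So the elementary symmetric functions of the classes $g^*x'$ lie in $I$. They give a monic equation for $x'$, and hence for $x$.

**Step 3: translation.**

Choose $N>3$ such that Step 1 applies in degrees $\ge N$. Write $H^*K=W[u]$, where $W$ is generated by the standard generators of degree less than $N$, and $u_1,u_2,\dots$ are the others, ordered by degree. The algebra $W$ is $\pi$-stable and the $u_j$ are fixed. Hence
$$E_2=S[u],\qquad S=H^*(B;W),$$
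with local coefficients.

Let $Z\subset E_2$ be the algebra of permanent cycles, so that $Z^{0,*}=I$. Apply the action $E\times A\to E$, kill the generators of $H^*A$ of degree less than $N$, and put $t_j=u_j|_A$. The resulting map on coefficients fixes $W$ and sends $u_j$ to $u_j+t_j$. So $Z$ is translation invariant, as in §3.

We claim that $I$ contains elements $y_j=u_j+c_j$ with $c_j\in W^\pi$. Suppose that $y_1,\dots,y_{j-1}$ have been found. Step 1 gives an element
$$u_j+h(y_1,\dots,y_{j-1})\in I,$$
where $h$ has coefficients in $W$. Translate it, and set $t_i=-y_i$ for $i<j$ and $t_j=0$. This gives $u_j+h(0)\in I$. The element $c_j=h(0)$ is invariant because $u_j$ and all elements of $I$ are. This proves the claim.

Now $E_2=S[y]$, and translation in $u$ is translation in $y$. By Lemma 3, $Z=Z_0[y]$ with $Z_0=Z\cap S$. In particular $I=(I\cap W)[y]$.

Set $y=0$ in the equations of Step 2 for the generators of $W$. The resulting coefficients generate a finitely generated subalgebra $I_0\subset I\cap W$, over which $W$ is a finite module.

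Filter $W$ by the powers of the augmentation ideal of $\mathbb F_p[\pi]$, which is nilpotent. Each layer $M$ is a finite $I_0$-module with trivial $\pi$-action. So $H^*(B;M)=H^*B\otimes M$ is finite over the Noetherian ring $H^*B\otimes I_0$. By the long exact sequences, $S$ is finite over this ring, and so is its submodule $Z_0$.

Thus $Z_0$ is a finitely generated algebra. The last paragraph of the proof of Theorem A completes the proof. $\square$

## 6. Trivial action on $V$ is necessary

**Proposition 5.** *If $\pi$ acts nontrivially on $V$, then $QH^*E$ lies in no $\mathcal U_n$.*

*Proof.* Let $\Gamma\ne1$ be the image of $\pi$ in $\operatorname{Aut}V$. Let $\mathfrak n\subset\tilde H^*K$ be the image of $\tilde H^*E$; its elements are $\pi$-invariant.

If $QH^*E\in\mathcal U_n$, then $\mathfrak n/\mathfrak n^{k+1}\in\mathcal U_{nk}$ for every $k$, because $\mathfrak n^j/\mathfrak n^{j+1}$ is a quotient of $(QH^*E)^{\otimes j}$. So it suffices to find $k$ such that $\bar T^m(\mathfrak n/\mathfrak n^{k+1})\ne0$ for all $m>k$.

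*Test maps.* Put $C=\Sigma B\mathbb Z/p$ and identify $V$ with $[C,K]_*$. For $v\in V$, the map $v^*:\tilde H^*K\to\tilde H^*C$ kills decomposables and is additive in $v$, since $C$ is a suspension. Moreover
$$v^*(\theta_i\ell)=\ell(v)\gamma_i\qquad(\ell\in V^*),$$
where $\gamma_i$ generates $H^{2p^i+1}C$.

For $\mathbf v=(v_1,\dots,v_m)$, let $f_{\mathbf v}:C^m\to K$ be the sum of the maps $v_j$ on the separate factors. Consider the $\mathcal A$-linear map
$$\Phi_{\mathbf v}:H^*K\xrightarrow{f_{\mathbf v}^*}H^*(C^m)\longrightarrow(\tilde H^*C)^{\otimes m},$$
where the second arrow is the Künneth projection. It is multilinear in $\mathbf v$, and $\Phi_{\mathbf v}g^*=\Phi_{g\mathbf v}$ for $g\in\pi$.

*Choice of $\mathbf v$.* Take a central element $\sigma\ne1$ of the $p$-group $\Gamma$. The nonzero submodule $(\sigma-1)V$ contains a $\Gamma$-fixed vector $w=\sigma u-u\ne0$. On invariant classes, and for tuples of any positive length,
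$$\Phi_{(w,w,\dots,w)}=\Phi_{(\sigma u,w,\dots,w)}-\Phi_{(u,w,\dots,w)}=0.$$
Applying this to every Künneth component gives
$$f^*_{(w,\dots,w)}(\mathfrak n)=0. \tag{3}$$

By Dedekind's lemma, distinct automorphisms of an integral domain are linearly independent. So $\sum_{g\in\Gamma}g$ is nonzero on the symmetric algebra of $V$. Hence there are $v_1,\dots,v_k\in V$ with
$$\sum_{g\in\Gamma}gv_1\otimes\dots\otimes gv_k\ne0. \tag{4}$$
For any $m>k$, put $v_{k+1}=\dots=v_m=w$ and $\mathbf v=(v_1,\dots,v_m)$.

*The map $\Phi_{\mathbf v}$ kills $\mathfrak n^{k+1}$.* By (3), $f_{\mathbf v}^*(\mathfrak n)$ lies in the ideal $\tilde H^*(C^k)\otimes H^*(C^{m-k})$. The $(k+1)$-st power of this ideal is zero, since products vanish in $\tilde H^*C$.

*The map $\Phi_{\mathbf v}$ does not kill $\mathfrak n$.* By (4), and because $w$ is fixed and nonzero, there are $\ell_1,\dots,\ell_m\in V^*$ with
$$\alpha=\sum_{g\in\Gamma}\prod_{j=1}^m\ell_j(gv_j)\ne0.$$
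Proposition 4 applies to the regular $\Gamma$-cover $\hat E$ of $E$. So for large distinct $i_1,\dots,i_m$ there are classes $z_j\in H^*K$ that extend to $\hat E$ and equal $\theta_{i_j}\ell_j$ modulo decomposables. Transferring their product from $\hat E$ to $E$ shows that
$$z=\sum_g g^*(z_1\cdots z_m)\in\mathfrak n,$$
where $g$ runs through representatives of $\Gamma$ in $\pi$.

In a product of $m$ positive-degree classes on $C^m$, only Künneth components supported on a single factor contribute. Since the $i_j$ are distinct, the coefficient of $\gamma_{i_1}\otimes\dots\otimes\gamma_{i_m}$ in $\Phi_{\mathbf v}(z)$ is $\alpha\neq0$.

We have obtained a nonzero map
$$\mathfrak n/\mathfrak n^{k+1}\to\Sigma^m(\tilde H^*B\mathbb Z/p)^{\otimes m}.$$
By adjunction, $\bar T^m(\mathfrak n/\mathfrak n^{k+1})\ne0$. $\square$

**Proof of Theorem B.** By Proposition 1, the results of §§5–6 apply to (1). Proposition 4 gives (a)$\Rightarrow$(b). Section 3 shows that (b) implies (c) and (d). Each of these implies (e), since a finitely generated unstable module is a quotient of a finite sum of modules $F(n)$. Proposition 5 gives (e)$\Rightarrow$(a). $\square$
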